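\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\XX{\mathcal{X}}
\def\g{\mathbf{g}}
\def\rr{\mathfrak{r}}
\def\LB{\mathit{LB}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Inn{\operatorname{Inn}}
\def\Sym{\operatorname{Sym}}
\def\gr{\operatorname{gr}}

\title{Local representations of loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which irreducible representations of the loop braid
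groups come from solutions of the Yang--Baxter equation or from
objects of fusion categories. They are the composition factors of
exterior algebras of twisted Burau representations. We deduce that
every unitary local representation of a loop braid group has
virtually abelian image, and that no local representation on two or
more loops is faithful.
\end{abstract}

\section{Introduction}

\subsection{Main results}

The loop braid group $\LB_n$ is the group of motions of $n$ unlinked
oriented circles in $\R^3$. It is generated by elements $\sigma_i$,
which exchange two neighboring circles by passing one through the
other, and elements $s_i$, which exchange them without doing so. In
\cite{KMRW}, K\'ad\'ar, Martin, Rowell and Wang began the search for
its \textit{local} representations. These are given by a
finite-dimensional complex vector space $V\neq0$ and operators $R,S$
on $V\otimes V$, with $\sigma_i$ and $s_i$ acting by $R$ and $S$ on
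factors $i$ and $i+1$ of $V^{\otimes n}$, for all $n$.

For ordinary braids, quantum groups provide a large supply of such
representations. For loops, the known examples are close to classical
group theory. They include braided vector spaces of group type
\cite{KMRW}, representations from finite $2$--groups \cite{BFM}, and
the Burau representation in its $R$--matrix form \cite{DMR}. Martin,
Rowell and Torzewska \cite{MRT} classified the pairs $(R,S)$ which are
charge-conserving. To our knowledge it has remained open whether there
are local representations of an essentially different kind. In
particular, one would like to know whether there are unitary ones with
large image, as computation by braiding loops would require.

In this paper we solve the classification problem up to composition
factors, with no restriction on $\dim V$, $R$ or $S$. Only two
features of local representations are needed.

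\begin{definition}\label{def:tower}
For each $n\geq1$ let $\rho_n$ be a nonzero finite-dimensional complex
representation of $\LB_n$, and let $A_n$ be the algebra spanned by its
image. The sequence $(\rho_n)$ is a \textit{tower} if juxtaposition
$\LB_m\times\LB_n\to\LB_{m+n}$ induces an injective homomorphism
$A_m\otimes A_n\to A_{m+n}$ for all $m,n$. A tower is \textit{small}
if $\dim A_n<n!$ for at least one $n$.
\end{definition}

\noindent A local representation is a small tower, since
$\dim A_n\leq(\dim V)^{2n}$. More generally, let $X\neq0$ be an object
of a fusion category, and let $R,S\in\Aut(X\otimes X)$ satisfy the loop
braid relations. The resulting representations on
$\bigoplus_Y\Hom(Y,X^{\otimes n})$, where $Y$ runs over the simple
objects, also form a small tower. Indeed, a tensor product of simple
objects is nonzero, which gives injectivity, and
$\dim\End(X^{\otimes n})$ grows at most exponentially.

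Here is the family of examples to which we will compare an arbitrary
small tower.

\begin{definition}\label{def:standard}
Let $\Gamma$ be a group generated by a finite conjugation-invariant
set $\XX$. Let $W$ be a finite-dimensional representation of $\Gamma$.
Let $K=\bigoplus_{g\in\XX}K_g$ be a finite-dimensional super vector
space on which $\Gamma$ acts by even operators, with
$hK_g=K_{hgh^{-1}}$. Regard $W$ as odd and set $V=\Lambda W\otimes K$,
so that
\[
V^{\otimes n}=\bigoplus_{\g\in\XX^n}\Lambda(W^{\oplus n})\otimes K_\g,
\qquad K_\g=K_{g_1}\otimes\cdots\otimes K_{g_n}.
\]
In the \textit{standard representation} of $\LB_n$ on $V^{\otimes n}$,
the $s_i$ permute the factors with the usual signs. The element
$\alpha_{ij}$, which passes loop $i$ through loop $j$, acts on the
summand indexed by $\g$ as follows. It applies $g_j$ to the $i$th
factor of $K_\g$, and it acts on $\Lambda(W^{\oplus n})$ by the algebra
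automorphism
\begin{equation}\label{eq:burau}
w^{(i)}\mapsto(g_jw)^{(i)}+((1-g_i)w)^{(j)},
\qquad w^{(k)}\mapsto w^{(k)}\quad(k\neq i).
\end{equation}
Here $w^{(k)}$ denotes $w\in W$ placed in the $k$th summand. When
$W=0$, we say that the representation is of \textit{group type}.
\end{definition}

\noindent Standard representations are local; see
Lemma~\ref{lem:standard}. Formula (\ref{eq:burau}) is the Burau matrix
with twisted coefficients, as in the Long--Moody construction
\cite{Long,BS}. The group $\Gamma$ is quite restricted: its center is
the kernel of its action on $\XX$, and so has finite index. Our main
theorem is as follows.

\begin{theorem}\label{thm:main}
Let $(\rho_n)$ be a small tower. Every composition factor of $\rho_n$
is a composition factor of a standard representation of $\LB_n$.
\end{theorem}

\noindent Thus local representations, small towers and standard
representations all produce the same irreducible representations.

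The simplest example with $W\neq0$ has $\Gamma=\Z$, $\XX$ a single
generator, $K=\C$ trivial, and the generator acting on $W=\C$ by $t$.
In the basis $1,w^{(1)},w^{(2)},w^{(1)}w^{(2)}$ of $V\otimes V$ we find
\[
R=\begin{pmatrix}1&0&0&0\\0&1-t&1&0\\0&t&0&0\\0&0&0&-t\end{pmatrix},
\qquad
S=\begin{pmatrix}1&0&0&0\\0&0&1&0\\0&1&0&0\\0&0&0&-1\end{pmatrix}.
\]
This is the $R$--matrix of the Alexander polynomial, used for loops in
\cite{DMR}. For generic $t$ and $n\geq3$ the image contains free
subgroups of rank two. However, already for $n=2$ the representation
is not completely reducible. The next result shows that this is
unavoidable.

\begin{theorem}\label{thm:unitary}
Let $(\rho_n)$ be a small tower in which $\rho_2$ and $\rho_3$ are
completely reducible. Then every composition factor of every $\rho_n$
occurs in a representation of group type, and has virtually abelian
image. In particular, if the tower is unitary, then $\rho_n(\LB_n)$ is
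virtually abelian for all $n$.
\end{theorem}

\noindent For unitary local representations this is the loop version
of a conjecture about braid groups; see \cite{GR}. For fusion
categories the braid version is false, since the Jones representations
at most roots of unity have closures containing special unitary groups
\cite{FLW}. Theorem~\ref{thm:unitary} says that no unitary fusion
category can produce this behavior for loops.

Without complete reducibility there is still a strong restriction.
Recall that $\LB_n$ is a group of automorphisms of the free group
$F_n$, and that it contains the inner automorphisms.

\begin{theorem}\label{thm:inner}
If $(\rho_n)$ is a small tower, then $\rho_n(\Inn F_n)$ is virtually
solvable for all $n$. Hence $\rho_n$ is unfaithful for every $n\geq2$.
\end{theorem}

\noindent This should be compared with the theorems of
Formanek--Procesi \cite{FP} and Hanany \cite{Han} on the image of
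$\Inn F_n$ in representations of the whole of $\Aut F_n$, $n\geq3$.
For $\LB_n$ some hypothesis on the representation is necessary, as we
explain in Section~\ref{ssec:hyp}.

The paper is arranged as follows. Section~\ref{ssec:background} fixes
conventions. In Section~\ref{sec:flip} we show that the operator $S$
may be replaced by the signed flip of a super vector space. In
Section~\ref{sec:solutions} we analyze the case of the signed flip and
prove the three theorems. Section~\ref{sec:remarks} discusses the
hypotheses and an extension to virtual braids.

\subsection{Background material}\label{ssec:background}

Let $x_1,\ldots,x_n$ be a basis of $F_n$. For $i\neq j$, let
$\alpha_{ij}$ be the automorphism which sends $x_i$ to
$x_jx_ix_j^{-1}$ and fixes the other generators. McCool \cite{McC}
showed that the group $P_n$ generated by the $\alpha_{ij}$ is defined
by the relations
\begin{align}
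[\alpha_{ij},\alpha_{kl}]&=1,\label{eq:m1}\\
[\alpha_{ik},\alpha_{jk}]&=1,\label{eq:m2}\\
[\alpha_{ij},\alpha_{ik}\alpha_{jk}]&=1,\label{eq:m3}
\end{align}
where distinct letters denote distinct indices. We have
$\LB_n=P_n\rtimes S_n$, where $S_n$ permutes the indices,
$s_i=(i\ \ i+1)$, and $\sigma_i=s_i\alpha_{i,i+1}$; see
\cite{FRR,Dam}. (The other convention in the literature is obtained by
inverting the $\sigma_i$.) The elements
$\iota_j=\prod_{i\neq j}\alpha_{ij}$ generate the normal subgroup
$\Inn F_n$. In particular $P_2=\Inn F_2$ is free of rank two. We write
$f\otimes g$ for the juxtaposition of $f$ and $g$, and $1_n$ for the
unit of $A_n$.

Tensor products of super vector spaces and superalgebras always obey
the sign rule. Thus if $H$ is a super vector space and $E=\End(H)$,
then $S_n$ acts on $H^{\otimes n}$ by signed permutations, and
$E^{\otimes n}=\End(H^{\otimes n})$. For a partition $\lambda$, let
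$[\lambda]$ be the corresponding irreducible representation of the
symmetric group, and $e_\lambda$ its central idempotent. We say that
$\lambda$ lies in the \textit{$(p,q)$--hook} if
$\lambda_{p+1}\leq q$. We will use the following form of Schur--Weyl
duality.

\begin{theorem}[\cite{BR,Ser}]\label{thm:sw}
If $H=\C^{p|q}$, then
$H^{\otimes n}=\bigoplus_\lambda H_\lambda\otimes[\lambda]$, where
$H_\lambda\neq0$ exactly when $\lambda$ lies in the $(p,q)$--hook. The
operators by which the Lie superalgebra $\mathfrak{gl}(H)$ acts
generate the commutant $\bigoplus_\lambda\End(H_\lambda)$ of $S_n$.
\end{theorem}

\section{Reduction to the signed flip}\label{sec:flip}

Throughout this section we fix a small tower. The only properties of
$\LB_n$ that matter here are that it is generated by $S_n$ and
$\alpha_{12}$, and that
\begin{equation}\label{eq:block}
\beta(f\otimes g)\beta^{-1}=g\otimes f,
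\end{equation}
where $\beta$ is the permutation exchanging the two blocks of indices.

\begin{theorem}\label{thm:flip}
There are a finite-dimensional super vector space $H$, a finitely
generated supercommutative $\C$--algebra $Q$, and injective unital
algebra homomorphisms
\[
\tau\colon A_n\to\End(H^{\otimes n})\otimes Q
\]
with even values, such that $\tau$ sends each permutation to the
corresponding signed permutation and
$\tau(f\otimes g)=\tau(f)\otimes\tau(g)$.
\end{theorem}

Results of this kind are known for symmetric tensor categories with
duals \cite{DR,Del,OS}. In a tower there are no duals, and $S$ need not
satisfy any nondegeneracy condition, so we give a direct construction.
We first find $H$. We then define a linear map which respects
juxtaposition, and finally show that after a normalization it also
respects composition.

The first step has counterparts for Hecke operators \cite{Hai} and for
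involutive unitary $R$--matrices \cite{LPW}.

\begin{lemma}\label{lem:hook}
There are $p,q\geq0$, not both zero, such that $e_\lambda\neq0$ in
$A_{|\lambda|}$ if and only if $\lambda$ lies in the $(p,q)$--hook.
\end{lemma}

\begin{proof}
Let $\PP$ be the set of $\lambda$ with $e_\lambda\neq0$ in
$A_{|\lambda|}$. It has two closure properties.

\begin{enumerate}
\item[(a)] If $\mu\subset\lambda\in\PP$, then $\mu\in\PP$. This holds
because $e_\lambda$ lies in the ideal generated by $e_\mu\otimes1$.
\item[(b)] If $\lambda,\mu\in\PP$, then some $\nu\in\PP$ has nonzero
Littlewood--Richardson coefficient $c^\nu_{\lambda\mu}$. This holds
because $e_\lambda\otimes e_\mu\neq0$ in a tower. Such a $\nu$ contains
both $\lambda$ and $\mu$.
\end{enumerate}

Since the tower is small, $\PP$ omits some partition, and hence by (a)
some square. Let $p$ be the number of rows whose length is unbounded
on $\PP$, and let $q$ be the corresponding number of columns. Both are
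finite. By (a) and (b), for every $N$ some member of $\PP$ contains
both rectangles $(N^p)$ and $(q^N)$. So every partition in the
$(p,q)$--hook belongs to $\PP$.

For the converse, call a cell \textit{outer} if it lies below row $p$
and to the right of column $q$. The number of outer cells is bounded
on $\PP$. Choose $\lambda\in\PP$ for which it is largest. Given
$\mu\in\PP$, choose $\nu$ as in (b). Then $\nu/\lambda$ has no outer
cells. In a Littlewood--Richardson tableau of shape $\nu/\lambda$ and
content $\mu$, the entries equal to $p+1$ lie below row $p$, and
therefore in the first $q$ columns. No column contains two of them, so
$\mu_{p+1}\leq q$. Finally, $p+q>0$ because $A_1\neq0$.
\end{proof}

Set $H=\C^{p|q}$ and $E=\End(H)$. By Lemma~\ref{lem:hook} and
Theorem~\ref{thm:sw}, the two maps $\C S_n\to A_n$ and
$\C S_n\to E^{\otimes n}$ have the same kernel. The group
$S_n\times S_n$ acts on $A_n$ and on $E^{\otimes n}$ by left and right
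multiplication. Form the coinvariants
\[
\OO_n=\bigl((E^{\otimes n})^*\otimes A_n\bigr)_{S_n\times S_n},
\qquad \OO=\C\oplus\bigoplus_{n\geq1}\OO_n,
\]
where $A_n$ is regarded as even. Tensor product in the first factor
and juxtaposition in the second make $\OO$ into a superalgebra.
Conjugation by $\beta$ acts on $E^{\otimes m}\otimes E^{\otimes n}$ as
the signed exchange of the two blocks. Together with (\ref{eq:block}),
this shows that $\OO$ is supercommutative. This is the usual passage
from a twisted commutative algebra to an ordinary one \cite{SS}.

For $f\in A_n$, the canonical element of
$E^{\otimes n}\otimes(E^{\otimes n})^*$, tensored with $f$, gives an
even element $\langle f\rangle\in E^{\otimes n}\otimes\OO_n$. By
construction,
\begin{equation}\label{eq:bracket}
\langle\pi f\pi'\rangle=\pi\langle f\rangle\pi'\quad(\pi,\pi'\in S_n),
\qquad
\langle f\otimes g\rangle=\langle f\rangle\otimes\langle g\rangle.
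\end{equation}
Put $U=\langle1_1\rangle\in E\otimes\OO$, and let $D\in\OO$ be the
product of the determinants of its two diagonal blocks. The other
entries of $U$ are odd and generate a nilpotent ideal. Hence $U$ is
invertible over $\OO[D^{-1}]$.

\begin{lemma}\label{lem:injective}
If $f\in A_n$ is nonzero, then $\langle f\rangle$ is nonzero over
$\OO[D^{-1}]$.
\end{lemma}

\begin{proof}
Let $\OO(f)\subset\OO_n$ be the image of
$(E^{\otimes n})^*\otimes f$; this is the span of the entries of
$\langle f\rangle$. The dual of $\OO_n$ is the space of
$S_n\times S_n$--maps from $A_n$ to $E^{\otimes n}$. Each irreducible
constituent of $A_n$ has the form $[\lambda]\otimes[\mu]^*$ with
$\lambda,\mu$ in the hook, and all of these occur in $E^{\otimes n}$.
So these maps separate the points of $A_n$, and $\OO(f)=0$ only if
$f=0$.

The Lie superalgebra
$\mathfrak l=\mathfrak{gl}(H)\oplus\mathfrak{gl}(H)$ acts on $E$ from
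the left and the right. Its action on $E^{\otimes n}$ commutes with
$S_n\times S_n$. Thus $\mathfrak l$ acts on $\OO$ by derivations, and
each $\OO(f)$ is a submodule.

Consider $\OO(1_N)$, which is spanned by the monomials of degree $N$
in the entries of $U$. The image of $\C S_N$ is a direct summand of
the bimodule $A_N$, and is isomorphic to the image of $\C S_N$ in
$E^{\otimes N}$. So the dual of $\OO(1_N)$ is the commutant of $S_N$
in $E^{\otimes N}$. This has two consequences. First,
$\OO(1_N)=\Sym^N(E^*)$, so the entries of $U$ generate a free
supercommutative algebra and no power of $D$ vanishes. Second, by
Theorem~\ref{thm:sw},
\[
\OO(1_N)=\bigoplus_\lambda\OO(e_\lambda),
\qquad \OO(e_\lambda)=\End(H_\lambda)^*,
\]
where $\lambda$ runs over the partitions of $N$ in the hook, and the
summands are pairwise nonisomorphic irreducible $\mathfrak l$--modules.

Suppose now that $\langle f\rangle$ vanishes over $\OO[D^{-1}]$. Then
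$D^k\OO(f)=0$ for some $k\geq1$. For $N=k(p+q)$, the annihilator of
$\OO(f)$ in $\OO(1_N)$ is a nonzero $\mathfrak l$--submodule, so it
contains some summand $\OO(e_\lambda)$. Therefore
$\OO(f\otimes e_\lambda)=\OO(f)\OO(e_\lambda)=0$, and
$f\otimes e_\lambda=0$. As $e_\lambda\neq0$ in $A_N$, the tower
condition gives $f=0$.
\end{proof}

The next lemma will allow us to express a composition in terms of a
juxtaposition. It is a version of Razmyslov's device for absorbing
traces in algebras with a Capelli identity \cite{Raz}.

\begin{lemma}\label{lem:derange}
For each $n$ there are $N\geq n$ and $e\in\C S_N$, acting nontrivially
on $H^{\otimes N}$, and a relation
\[
1_n\otimes e=\sum_\pi c_\pi\pi
\]
valid in both $A_{n+N}$ and $E^{\otimes(n+N)}$, such that each $\pi$ in
the sum maps $\{1,\ldots,n\}$ into its complement.
\end{lemma}

\begin{proof}
Let $r=(p+1)(q+1)\geq2$, and let $\lambda$ be the rectangle with $p+1$
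rows and $q+1$ columns. In $\C S_r$ write
$e_\lambda=1_1\otimes e_0-c$, where $c$ is a combination of permutations
which move the index $1$. The identity has nonzero coefficient in
$e_\lambda$, so $e_0\neq0$. Every partition of $r-1$ lies in the hook,
so $e_0$ acts as a nonzero operator on $H^{\otimes(r-1)}$. On the other
hand, $\lambda$ is outside the hook. Hence $1_1\otimes e_0=c$ in both
$A_r$ and $E^{\otimes r}$.

For general $n$, give each of the indices $1,\ldots,n$ its own block of
$r-1$ further indices, and multiply the $n$ corresponding copies of
this relation. This proves the lemma with $N=n(r-1)$ and
$e=e_0^{\otimes n}$, which is a nonzero operator on $H^{\otimes N}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Work over $\OO[D^{-1}]$, and define
$\tau(f)=\langle f\rangle(U^{\otimes n})^{-1}$ for $f\in A_n$. This is
linear, and injective by Lemma~\ref{lem:injective}. Since
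$U^{\otimes n}$ commutes with signed permutations, (\ref{eq:bracket})
gives
\[
\tau(1_n)=1,\qquad \tau(\pi f\pi')=\pi\tau(f)\pi',\qquad
\tau(f\otimes g)=\tau(f)\otimes\tau(g).
\]
We must check that $\tau(fg)=\tau(f)\tau(g)$ for $f,g\in A_n$. Let
$\pi$ be one of the permutations in Lemma~\ref{lem:derange}. Choose
$\kappa\in S_{n+N}$ with $\kappa(i)=i$ and $\kappa(n+i)=\pi(i)$ for
$1\leq i\leq n$. By (\ref{eq:block}),
\[
(f\otimes1_N)\,\pi\,(g\otimes1_N)
=\kappa\,(f\otimes g\otimes1_{N-n})\,\kappa^{-1}\pi.
\]
The same identity holds with $f,g$ replaced by the even matrices
$\tau(f),\tau(g)$. Its right side involves only juxtaposition and
permutations, which $\tau$ respects. Therefore
\[
\tau\bigl((f\otimes1_N)\,\pi\,(g\otimes1_N)\bigr)
=(\tau(f)\otimes1)\,\pi\,(\tau(g)\otimes1).
\]
Multiplying by $c_\pi$ and summing, we obtain
$\tau(fg)\otimes e=\tau(f)\tau(g)\otimes e$. Here $e$ is a nonzero
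matrix with entries in $\C$, so it can be cancelled.

It remains to let $Q\subset\OO[D^{-1}]$ be the subalgebra generated by
the entries of $\tau(\alpha_{12}^{\pm1})$. Every $\tau(f)$ has its
entries in $Q$.
\end{proof}

We will use Theorem~\ref{thm:flip} only through its specializations.

\begin{definition}
A \textit{flip solution} is a finite-dimensional super vector space
$H$ with an even invertible operator $M$ on $H\otimes H$, such that the
operators $M_{ij}$ on $H^{\otimes3}$ satisfy (\ref{eq:m2}) and
(\ref{eq:m3}). It defines a local representation, with
$\alpha_{ij}\mapsto M_{ij}$ and $S$ the signed flip. It is
\textit{subordinate} to the tower if, for all $n$, the action of
$\C\LB_n$ on $H^{\otimes n}$ factors through $A_n$.
\end{definition}

\begin{corollary}\label{cor:flip}
Every composition factor of $\rho_n$ is a composition factor of
$H^{\otimes n}$ for some subordinate flip solution $(H,M)$.
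\end{corollary}

\begin{proof}
Each homomorphism $Q\to\C$ specializes $\tau(\alpha_{12})$ to a
subordinate flip solution. The odd generators of $Q$ generate a
nilpotent ideal, and the quotient is a finitely generated commutative
algebra. By the Nullstellensatz, the intersection of the kernels of
all homomorphisms $Q\to\C$ is nilpotent. Since $\tau$ is injective, the
ideal $I\subset A_n$ of elements which vanish in every specialization
is also nilpotent.

As $A_n$ is finite-dimensional, some finite direct sum of
specializations is a faithful $A_n/I$--module. Every simple
$A_n$--module is killed by $I$, and every simple module of a
finite-dimensional algebra occurs in any faithful module.
\end{proof}

\section{Flip solutions and standard representations}
\label{sec:solutions}

\subsection{Standard representations}

We begin with the properties of the examples in
Definition~\ref{def:standard}. Note that $\alpha_{ij}$ carries the
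summand indexed by $\g$ to the one indexed by $\g'$, where
\begin{equation}\label{eq:colors}
g_i'=g_jg_ig_j^{-1},\qquad g_k'=g_k\quad(k\neq i).
\end{equation}

\begin{lemma}\label{lem:standard}
Definition~\ref{def:standard} gives a local representation of $\LB_n$.
The image of $\Inn F_n$ is virtually solvable. If $W=0$, the image of
$\LB_n$ is virtually abelian.
\end{lemma}

\begin{proof}
We check the relations separately on $K^{\otimes n}$ and on
$\bigoplus_\g W^{\oplus n}$. Relations (\ref{eq:m1}) and (\ref{eq:m2})
are immediate. For (\ref{eq:m3}), apply $\alpha_{ij}$ and
$\alpha_{ik}\alpha_{jk}$ in either order. On $K_\g$ the result is
$g_kg_j$ in factor $i$ and $g_k$ in factor $j$. On $W^{\oplus n}$ the
result is
\begin{align*}
w^{(i)}&\mapsto(g_kg_jw)^{(i)}+(g_k(1-g_i)w)^{(j)}+((1-g_i)w)^{(k)},\\
w^{(j)}&\mapsto(g_kw)^{(j)}+((1-g_j)w)^{(k)},
\end{align*}
with the other summands fixed. The operator $\alpha_{12}$ is even and
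invertible and acts on the first two factors of $V^{\otimes n}$ only,
and the other $\alpha_{ij}$ are its conjugates by signed permutations.
So we have a flip solution.

The subgroup $P'\subset P_n$ which fixes every $\g\in\XX^n$ has finite
index. Each of its elements acts on $K_\g$ as the restriction of an
element of $\Gamma^n$. Since $\Gamma$ is virtually abelian, so is the
image of $P'$ in $GL(K_\g)$. This proves the last assertion.

For the inner automorphisms, define $d_\g\colon W^{\oplus n}\to W$ by
$d_\g(w^{(k)})=(1-g_k)w$. Using (\ref{eq:burau}) and (\ref{eq:colors}),
we find $d_{\g'}\circ\alpha_{ij}=d_\g$. If
$v=\sum_kw_k^{(k)}$ lies in $\ker d_\g$, then the $j$th component of
$\iota_jv$ is
\[
w_j+\sum_{i\neq j}(1-g_i)w_i=g_jw_j,
\]
and so $\iota_jv=\sum_k(g_jw_k)^{(k)}$. It follows that
$P'\cap\Inn F_n$ acts on $\ker d_\g$ through elements of $\Gamma$, and
trivially on $W^{\oplus n}/\ker d_\g$. Its image in $GL(W^{\oplus n})$
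is therefore virtually solvable, and so is its image on
$\Lambda(W^{\oplus n})\otimes K_\g$.
\end{proof}

\subsection{The structure of a flip solution}

\begin{proposition}\label{prop:structure}
Let $(H,M)$ be a flip solution.
\begin{enumerate}
\item There are $\Gamma,\XX,W,K$ as in Definition~\ref{def:standard}
such that, for every $n$, the representation $H^{\otimes n}$ has an
invariant filtration whose associated graded is a quotient of the
corresponding standard representation.
\item If $M_{12}^{-1}M_{13}$ is diagonalizable, then $H^{\otimes n}$ is
itself of group type.
\end{enumerate}
\end{proposition}

The starting point is that relation (\ref{eq:m2}) makes one leg of $M$
commutative. This is the ``tails commute'' principle of Bar-Natan and
Dancso \cite{BD}. We set up some notation before giving the proof.

Let $E=\End(H)$, and write $M=\sum_ra_r\otimes b_r$, where $(a_r)$ is a
homogeneous basis of $E$. Then $b_r$ has the same parity as $a_r$. Let
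$B\subset E$ be the unital subalgebra generated by the $b_r$.
Comparing coefficients of $a_r\otimes a_s$ in
$M_{13}M_{23}=M_{23}M_{13}$ gives
\[
b_rb_s=(-1)^{|b_r||b_s|}b_sb_r.
\]
Thus $B$ is a finite-dimensional supercommutative algebra, and
$M^{\pm1}\in E\otimes B$. Let $J$ be the radical of $B$.

A character $\chi\colon B\to\C$ is determined by the even invertible
operator $g=(1\otimes\chi)(M)$. Let $\XX\subset GL(H)$ be the finite
set of these operators, and $\Gamma$ the group that they generate.
Write $\chi_g$ for the character belonging to $g\in\XX$, and
$\epsilon_g\in B$ for the corresponding primitive idempotent, which is
even and central. We can then factor
\begin{equation}\label{eq:factor}
M=M^0(1+Y),\qquad M^0=\sum_{g\in\XX}g\otimes\epsilon_g,
\qquad Y\in E\otimes J.
\end{equation}
The $\epsilon_g$ and the entries of $Y$ generate $B$. Finally, let
$\mathfrak z$ be the space of even elements of $E$ which commute with
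$\Gamma$, and put $T=\mathfrak z\oplus E_{\mathrm{odd}}$.

\begin{lemma}\label{lem:tangent}
Conjugation by any $h\in\Gamma$ preserves $B$, $J$ and $\XX$, and
$h\epsilon_gh^{-1}=\epsilon_{hgh^{-1}}$. Moreover, the image of $Y$ in
$E\otimes J/J^2$ lies in $T\otimes J/J^2$.
\end{lemma}

\begin{proof}
Let $G$ be the group of even invertible operators $h$ such that
$h\otimes h$ commutes with $M$. For $h\in G$ we have
\[
(1\otimes h)M(1\otimes h)^{-1}=(h\otimes1)^{-1}M(h\otimes1),
\]
so conjugation by $h$ preserves the span of the $b_r$. It therefore
preserves $B$ and $J$, and permutes the $\epsilon_g$. Consequently
$h\otimes h$ commutes with $M^0$, which means that $hgh^{-1}\in\XX$ and
$h\epsilon_gh^{-1}=\epsilon_{hgh^{-1}}$ for all $g\in\XX$.

By (\ref{eq:m3}), $M_{12}$ commutes with
$M_{13}M_{23}\in E\otimes E\otimes B$. Applying $\chi_g$ to the third
factor shows that $g\in G$. So $\Gamma\subset G$, and the first
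assertion follows.

For the second, let $\partial$ be an even linear functional on
$\epsilon_gJ/\epsilon_gJ^2$. It defines a homomorphism
$B\to\C[\delta]/(\delta^2)$ lifting $\chi_g$, where $\delta$ is even.
This sends $M$ to $g(1+\delta y)$, with
$y=(1\otimes\partial)(Y\epsilon_g)$ even. We need to show that
$y\in\mathfrak z$. Applying this homomorphism to the third factor as
before, we see that $y\otimes1+1\otimes y$ commutes with $M$. Hence
$\exp(ty)\in G$ for all $t\in\C$. A connected group can permute the
finite set $\XX$ only trivially, so $y$ commutes with $\Gamma$.
\end{proof}

\noindent The last step does not apply to odd elements, which cannot
be exponentiated. They are the source of the exterior algebra in
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Let $C=B^{\otimes n}\subset\End(H^{\otimes n})$. Its radical $\rr$ is
generated by the $n$ copies of $J$, and its primitive idempotents are
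$\epsilon_\g=\epsilon_{g_1}\otimes\cdots\otimes\epsilon_{g_n}$. Add an
extra tensor factor, labeled $0$, and put $X_k=M_{0k}$ and
$Y_k=Y_{0k}$. These lie in $E\otimes C$, and the entries of the $X_k$
generate $C$.

Let $a$ denote conjugation by $M_{ij}$, where $i,j\geq1$. Relations
(\ref{eq:m1})--(\ref{eq:m3}) give
\begin{equation}\label{eq:artin}
a(X_i)=X_j^{-1}X_iX_j,\qquad a(X_k)=X_k\quad(k\neq i).
\end{equation}
So $a$ restricts to an automorphism of $C$. The same is true of
conjugation by a signed permutation. The filtration of $H^{\otimes n}$
by the subspaces $\rr^mH^{\otimes n}$ is therefore invariant. Its
associated graded $\gr H^{\otimes n}$ is generated over
$\gr C=\bigoplus_m\rr^m/\rr^{m+1}$ by its part of degree zero, which
is $(H/JH)^{\otimes n}$.

In degree zero, $M_{ij}$ acts as $M^0_{ij}$, because the second leg of
$M-M^0$ lies in $J$. By Lemma~\ref{lem:tangent}, this is the
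representation of group type associated to $K^0=H/JH$, with
$K^0_g=\epsilon_gK^0$.

We next compute $a$ on $\rr/\rr^2$. Reducing (\ref{eq:artin}) modulo
$\rr$ shows that $a(\epsilon_\g)=\epsilon_{\g'}$, with $\g'$ as in
(\ref{eq:colors}). Apply $a$ to the identity
$X_i\epsilon_\g=g_i(1+Y_i)\epsilon_\g$. The result is
\[
g_i(1+a(Y_i))\epsilon_{\g'}
=(1+Y_j)^{-1}g_j^{-1}g_i'(1+Y_i)g_j(1+Y_j)\epsilon_{\g'}.
\]
Since $g_j^{-1}g_i'=g_ig_j^{-1}$, we obtain, modulo $\rr^2$,
\begin{equation}\label{eq:linear}
a(Y_i)\epsilon_{\g'}\equiv
\bigl(g_j^{-1}Y_ig_j+Y_j-g_i^{-1}Y_jg_i\bigr)\epsilon_{\g'}.
\end{equation}
Also $a(Y_k)=Y_k$ for $k\neq i$, since $a$ fixes the $k$th copy of $B$
pointwise.

Let $\Gamma$ act on $T^*$ by $(hw)(y)=w(h^{-1}yh)$. By
Lemma~\ref{lem:tangent}, each $w\in T^*$ gives elements
$w^{(k)}=(w\otimes1)(Y_k)$ of $\rr/\rr^2$, of the same parity as $w$.
Together with the idempotents, these generate the supercommutative
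algebra $\gr C$. Multiplication therefore defines a surjection
\begin{equation}\label{eq:onto}
\Sym\bigl((T^*)^{\oplus n}\bigr)\otimes(K^0)^{\otimes n}
\longrightarrow\gr H^{\otimes n},
\end{equation}
where $\Sym$ is the free supercommutative algebra. This map commutes
with permutations. Furthermore, $M_{ij}(cv)=a(c)M_{ij}v$ for $c\in C$,
and applying $w$ to (\ref{eq:linear}) produces exactly formula
(\ref{eq:burau}). Hence (\ref{eq:onto}) is equivariant when
$\alpha_{ij}$ acts on the left side by the rule of
Definition~\ref{def:standard}.

Write $T^*=\mathfrak z^*\oplus W$, with $W=(E_{\mathrm{odd}})^*$. The
group $\Gamma$ acts trivially on $\mathfrak z^*$, so (\ref{eq:burau})
fixes $w^{(k)}$ for all $w\in\mathfrak z^*$ and all $k$. Choose $m$
with $J^m=0$, and set
\[
K=\bigl(\Sym\mathfrak z^*/\Sym^{\geq m}\mathfrak z^*\bigr)\otimes K^0,
\]
with the grading by $\XX$ and the action of $\Gamma$ coming from
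$K^0$. Then (\ref{eq:onto}) factors through the standard
representation $(\Lambda W\otimes K)^{\otimes n}$. This proves (1).

For (2), note that $M_{12}^{-1}M_{13}\in E\otimes B\otimes B$ commutes
with the idempotent $\epsilon=1\otimes\epsilon_g\otimes\epsilon_g$. By
(\ref{eq:factor}), it acts on the image of $\epsilon$ as
$(1+Y_{12})^{-1}(1+Y_{13})$, which is unipotent. If it is also
diagonalizable, then $Y_{12}\epsilon=Y_{13}\epsilon$. Applying
$\chi_g$ to the third factor gives $Y(1\otimes\epsilon_g)=0$. This
holds for every $g\in\XX$, so $Y=0$ and $M=M^0$. Thus $H^{\otimes n}$
is of group type, with $K=H$ and $K_g=\epsilon_gH$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main}, \ref{thm:unitary} and
\ref{thm:inner}}

We can now put the pieces together. We treat Theorem~\ref{thm:inner}
before Theorem~\ref{thm:unitary}, whose proof depends on it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
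By Corollary~\ref{cor:flip}, a composition factor of $\rho_n$ occurs
in $H^{\otimes n}$ for some flip solution. By
Proposition~\ref{prop:structure}(1), it then occurs in a standard
representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}]
By Theorem~\ref{thm:main} and Lemma~\ref{lem:standard}, $\Inn F_n$ has
virtually solvable image on the direct sum of the composition factors
of $\rho_n$. The elements of $\rho_n(\Inn F_n)$ which act trivially on
this sum form a unipotent, hence nilpotent, normal subgroup. So
$\rho_n(\Inn F_n)$ is virtually solvable. For $n\geq2$, the group
$\Inn F_n$ itself is free of rank $n$, and so $\rho_n$ is not faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Let $n$ be $2$ or $3$. By Clifford's theorem, the restriction of
$\rho_n$ to the normal subgroup $\Inn F_n$ is completely reducible.
The Zariski closure of $\rho_n(\Inn F_n)$ is then reductive, and it is
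virtually solvable by Theorem~\ref{thm:inner}. Its identity component
is thus a torus. So every element of $\rho_n(\Inn F_n)$ is
diagonalizable.

In $\LB_3$, consider
\[
u=\iota_2\iota_3^{-1},\qquad u'=\alpha_{32}\alpha_{23}^{-1},\qquad
z=\alpha_{12}^{-1}\alpha_{13}.
\]
We have just seen that $\rho_3(u)$ is diagonalizable. So is
$\rho_3(u')$, because it is the image of
$\rho_2(\alpha_{21}\alpha_{12}^{-1})$ under the homomorphism
$A_2\to A_3$, $f\mapsto1_1\otimes f$. By (\ref{eq:m2}) and
(\ref{eq:m3}), both $\alpha_{12}$ and $\alpha_{13}$ commute with
$\iota_2=\alpha_{12}\alpha_{32}$ and with
$\iota_3=\alpha_{13}\alpha_{23}$. Hence $u'=uz=zu$. It follows that $u$
and $u'$ commute, and that $\rho_3(z)=\rho_3(u)^{-1}\rho_3(u')$ is
diagonalizable.

The image of $z$ in $A_3$ therefore satisfies a polynomial without
repeated roots, and so does $M_{12}^{-1}M_{13}$ for every subordinate
flip solution. By Proposition~\ref{prop:structure}(2), all of these
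solutions are of group type. Corollary~\ref{cor:flip} and
Lemma~\ref{lem:standard} now give the first assertion. The second
follows because a unitary representation is the direct sum of its
composition factors.
\end{proof}

\section{Some further remarks}\label{sec:remarks}

\subsection{The hypotheses}\label{ssec:hyp}

Neither condition in Definition~\ref{def:tower} can be removed. Choose
a faithful unitary representation $L$ of the free group $P_2$. For
$i\neq j$, let $L_{ij}$ be its pullback under the map $P_n\to P_2$
which sends $\alpha_{ij},\alpha_{ji}$ to $\alpha_{12},\alpha_{21}$ and
kills the other generators.

First let $\rho_n$ be induced from the representation
$\bigotimes_{i\neq j}L_{ij}$ of $P_n$. By Mackey's formula, the
restriction of $\rho_{m+n}$ to $\LB_m\times\LB_n$ is a multiple of the
outer tensor product of $\rho_m$ and $\rho_n$. So these
representations form a unitary tower. It is not small, and $\rho_2$ is
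faithful.

Next consider $\bigoplus_{i\neq j}L_{ij}$ for $n\geq2$, with $S_n$
permuting the summands. These unitary representations have dimension
quadratic in $n$, but they do not form a tower. In both examples the
image of $\Inn F_n$ contains a free group of rank two for every
$n\geq2$.

\subsection{Virtual braids}

The virtual braid group on $n$ strands is generated by $S_n$ and one
crossing, and it satisfies (\ref{eq:block}). So the proofs of
Theorem~\ref{thm:flip} and Corollary~\ref{cor:flip} apply to it without
change. Every composition factor of a local representation of a
virtual braid group therefore already occurs in one where the virtual
crossing is a signed flip. Section~\ref{sec:solutions} has no such
extension, since it rests on relation (\ref{eq:m2}). Indeed, every
$R$--matrix gives a representation of the virtual braid group together
with the ordinary flip.

\subsection{Linearity}

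We do not know whether $\LB_n$ is linear for $n\geq3$; see \cite{BM}
for this question. Theorem~\ref{thm:inner} does not decide it, because
our argument uses $\rho_N$ for $N$ much larger than $n$. It does show
that a faithful representation, if there is one, cannot be obtained
from a pair of matrices $R,S$ or from an object of a fusion category.

\begin{thebibliography}{99}

\bibitem{BM}
V\,G Bardakov, R Mikhailov, \emph{On certain questions of the free
group automorphisms theory}, arXiv:math/0701441

\bibitem{BD}
D Bar-Natan, Z Dancso, \emph{Finite-type invariants of w-knotted
objects, I: w-knots and the Alexander polynomial}, Algebr. Geom.
Topol. 16 (2016)

\bibitem{BS}
P Bellingeri, A Souli\'e, \emph{A note on representations of welded
braid groups}, J. Knot Theory Ramifications 29 (2020)

\bibitem{BR}
A Berele, A Regev, \emph{Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras}, Adv. Math.
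64 (1987)

\bibitem{BFM}
A Bullivant, J Faria Martins, P Martin, \emph{Representations of the
loop braid group and Aharonov--Bohm like effects in discrete
$(3+1)$--dimensional higher gauge theory}, Adv. Theor. Math. Phys. 23
(2019)

\bibitem{Dam}
C Damiani, \emph{A journey through loop braid groups}, Expo. Math. 35
(2017)

\bibitem{DMR}
C Damiani, P Martin, E\,C Rowell, \emph{Generalisations of Hecke
algebras from loop braid groups}, Pacific J. Math. 323 (2023)

\bibitem{Del}
P Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002)

\bibitem{DR}
S Doplicher, J\,E Roberts, \emph{A new duality theory for compact
groups}, Invent. Math. 98 (1989)

\bibitem{FRR}
R Fenn, R Rim\'anyi, C Rourke, \emph{The braid-permutation group},
Topology 36 (1997)

\bibitem{FP}
E Formanek, C Procesi, \emph{The automorphism group of a free group is
not linear}, J. Algebra 149 (1992)

\bibitem{FLW}
M\,H Freedman, M\,J Larsen, Z Wang, \emph{The two-eigenvalue problem
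and density of Jones representation of braid groups}, Comm. Math.
Phys. 228 (2002)

\bibitem{GR}
C Galindo, E\,C Rowell, \emph{Braid representations from unitary
braided vector spaces}, J. Math. Phys. 55 (2014)

\bibitem{Hai}
P\,H Hai, \emph{Poincar\'e series of quantum spaces associated to Hecke
operators}, Acta Math. Vietnam. 24 (1999)

\bibitem{Han}
L Hanany, \emph{Representations of $\mathrm{Aut}(F_n)$ and the baby
Wiegold conjecture}, arXiv:2612.18979

\bibitem{KMRW}
Z K\'ad\'ar, P Martin, E Rowell, Z Wang, \emph{Local representations of
the loop braid group}, Glasg. Math. J. 59 (2017)

\bibitem{LPW}
G Lechner, U Pennig, S Wood, \emph{Yang--Baxter representations of the
infinite symmetric group}, Adv. Math. 355 (2019)

\bibitem{Long}
D\,D Long, \emph{Constructing representations of braid groups}, Comm.
Anal. Geom. 2 (1994)

\bibitem{MRT}
P Martin, E\,C Rowell, F Torzewska, \emph{Classification of
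charge-conserving loop braid representations}, arXiv:2301.13831

\bibitem{McC}
J McCool, \emph{On basis-conjugating automorphisms of free groups},
Canad. J. Math. 38 (1986)

\bibitem{OS}
P O'Sullivan, \emph{Super Tannakian hulls}, arXiv:2012.15703

\bibitem{Raz}
Yu\,P Razmyslov, \emph{Identities of algebras and their
representations}, Transl. Math. Monogr. 138, Amer. Math. Soc. (1994)

\bibitem{SS}
S\,V Sam, A Snowden, \emph{Introduction to twisted commutative
algebras}, arXiv:1209.5122

\bibitem{Ser}
A\,N Sergeev, \emph{The tensor algebra of the identity representation
as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and
$Q(n)$}, Math. USSR-Sb. 51 (1985)

\end{thebibliography}
\end{document}
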